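\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}
\newcommand\nm[1]{\lVert #1\rVert}
\newcommand\sm{\smallsetminus}
\newcommand\sub{\subseteq}

\title{Local tangle-tree duality:\\ one tree for all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The tangle-tree duality theorems of Diestel and Oum provide, for one given~$k$,
either a tangle of order~$k$ or a decomposition tree of width less than~$k$. We
show that a single tree decides this alternative for all~$k$, and at each of its
nodes: every node of width~$k$ is home to a tangle of order~$k$. This holds for
branch-width, rank-width, carving-width, tree-width, path-width, matroid
tree-width and tree-decompositions of small adhesion. In particular, every graph
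has a lean tree-decomposition in which every part is a minimum cover of a bramble.

For the branch-width of a connectivity function, such a tree cannot in general
also distinguish all the tangles. It can distinguish every two tangles of
order~$k$ that differ on a separation of order less than~$k/2$, and the
constant~$1/2$ is best possible.
\end{abstract}

\section{Introduction}

Duality theorems for width parameters explain why the best decomposition of a
graph is no narrower than it is. A tangle of order~$k$ forces every
branch-decomposition to have a wide edge~\cite{GMX}, and a bramble of order~$k$
forces every tree-decomposition to have a part of at least $k$
vertices~\cite{ST}. Diestel and Oum~\cite{DO} gave these theorems a common form
and extended them to further parameters of graphs, matroids and set separations.
For each parameter and each~$k$ they showed that there is either a tangle of
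order~$k$, of a suitable kind, or a tree of separations whose nodes are all too
small to accommodate one.

Such a theorem accounts for the widest node of an optimal tree, and for no other.
If a graph contains one large clique, that clique certifies the optimality of a
decomposition, however wasteful this may be on the rest of the graph.

We prove that all the nodes can be accounted for at once. There is a tree in
which, for every node~$t$ and every~$k$, either $t$ has width less than~$k$ or a
tangle of order~$k$ lives at~$t$ (Theorem~\ref{main}). The duality theorems of
\cite[Sections 4--9]{DO} follow by looking at a widest node. For tree-width the
result says that \emph{every} part of a suitable lean tree-decomposition is a
minimum cover of a bramble (Theorem~\ref{bramble}). This contains both the
duality theorem of Seymour and Thomas~\cite{ST} and the theorem of
Thomas~\cite{Thomas} on lean decompositions.

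Duality has been strengthened in several directions since~\cite{DO}. Diestel,
Erde and Wei\ss auer~\cite{DEW} weakened the submodularity assumption, and von
Bergen and Diestel~\cite{vBD} derived duality from tangle structure trees.
Erde~\cite{ErdeLean} showed that the trees can be chosen linked or lean. The
results closest to ours are those of Erde~\cite{ErdeRefine} and
Albrechtsen~\cite{Alb1,Alb2}, who construct trees in which each node either is
home to a tangle of order~$K$ or has width less than~$K$. There $K$ is fixed in
advance, and no tangles are provided for the nodes of smaller width. We
strengthen Erde's theorem by providing them (Theorem~\ref{refine}).

Our method of minimizing the multiset of widths goes back to
Thomas~\cite{Thomas}; see also~\cite{BD,GGW,ErdeLean}. Exchanges of a widest part
for a narrower tree are used algorithmically by Fomin and Korhonen~\cite{FK} and
by Korhonen and Lokshtanov~\cite{KL}. Hendrey and Wood~\cite{HW} show that no
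part of a suitably minimal tree-decomposition can be reduced along a single
separation. We need an exchange that inserts an arbitrary tree at an arbitrary
node, for an arbitrary notion of width. The difficulty is that it duplicates
nodes wider than the one it removes.

For branch-width one would hope for more. Our theorem maps the tangles of
order~$k$ \emph{onto} the components formed by the edges of order at least~$k$.
If these maps were also injective, one tree would prove both the duality theorem
and the tree-of-tangles theorem of~\cite{GMX}, for all orders. We show that this
is impossible, and determine the constant up to which it is true. In our tree,
tangles of order~$k$ that share a component agree on all separations of order
less than~$k/2$, and $1/2$ cannot be replaced by any larger constant
(Theorem~\ref{half} and Example~\ref{example}).

Section~\ref{sec:def} sets up the terminology, and Section~\ref{sec:main} proves
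the main theorem. Section~\ref{sec:bw} applies it to branch-width and its
relatives, and Section~\ref{sec:dist} shows which tangles the tree distinguishes.
Section~\ref{sec:tw} treats tree-width and its relatives.
Section~\ref{sec:further} contains the refinement theorem and an open problem.

\section{Abstract separation systems}\label{sec:def}

We use the framework of~\cite{DO}, except that stars are multisets, as
in~\cite{ErdeLean}, and that we treat all orders together.

A \emph{universe} is a finite lattice $U$ with an order-reversing involution
$x\mapsto x^*$. Its elements are \emph{separations}. An \emph{order function}
assigns to them real numbers $|x|=|x^*|\ge0$ such that
$|x\vee y|+|x\wedge y|\le|x|+|y|$. Fix a universe with an order function, and for
$k\in\mathbb R\cup\{\infty\}$ let $S_k:=\{x\in U:|x|<k\}$. A separation $x$ is
\emph{small} if $x\le x^*$. Note that if $y\le x$ and $y\le x^*$, then $y$ is
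small.

A \emph{star} is a finite multiset of separations in which any two members $x,y$
satisfy $x\le y^*$. A \emph{$U$-tree} is a finite tree~$T$ whose oriented edges
carry \emph{labels} $\alpha(u,v)=\alpha(v,u)^*\in U$ such that
$\sigma_t:=\{\alpha(u,t):ut\in E(T)\}$ is a star for every node~$t$. The label
$\alpha(u,v)$ \emph{points towards} the nodes on the same side of $uv$ as~$v$.
Labels increase weakly along every directed path. The \emph{label of a leaf} is
the label of the edge leaving it. Thus, labels $r,r'$ of distinct leaves satisfy
$r'\le r^*$. We call $T$ \emph{linked} if, for every directed path with first
label~$x$ and last label~$y$, the minimum of $|z|$ over all $x\le z\le y$ is
attained by a label on that path.

The \emph{branch} at $(u,v)$ is the component of $T-uv$ containing~$u$, rooted
at~$u$. Its \emph{label} is $s=\alpha(u,v)$. For a node $p$ of this branch let
$y_p\le s$ be the label of the first edge on the path from $p$ to~$v$. Then
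$\sigma_p$ consists of $y_p^*$ and the $y_q$ with $q$ a child of~$p$. To
\emph{shift} the branch to some $r\le s$ is to replace every $y_p$ with
$y_p\wedge r$. This takes stars to stars, and produces a branch with label~$r$.
Two branches with labels $r$ and~$r^*$ can be joined to form a $U$-tree.

We say that $r$ is \emph{linked to}~$s$ if $r\le s$ and $|r|\le|z|$ whenever
$r\le z\le s$. In that case submodularity, with $z=y\vee r$, gives
\begin{equation}\label{orders}
|y\wedge r|\le|y|\qquad\text{for all }y\le s.
\end{equation}

A \emph{width function} is a map $w$ from the stars to a finite subset of
$\mathbb R\cup\{\infty\}$ with the following properties.
\begin{enumerate}[(W1)]\itemsep0pt
\item $w(\sigma)\ge|x|$ for all $x\in\sigma$.
\item $w(\{x^*\})=|x|$ for all small~$x$.
\item If $r$ is linked to~$s$, and $\sigma=\{y^*,x_1,\dots,x_n\}$ is a star with
$y\le s$, then $w(\{(y\wedge r)^*,x_1\wedge r,\dots,x_n\wedge r\})\le w(\sigma)$.
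\end{enumerate}
The stars of width less than~$k$ play the role of the forbidden set $\mathcal F$
in~\cite{DO}, and (W3) expresses closure under shifting. The \emph{width} of a
node is $w(t):=w(\sigma_t)$.

An \emph{orientation} of $S_k$ is a subset containing exactly one element of
$\{x,x^*\}$ for every $x\in S_k$. It is a \emph{tangle of order~$k$} if it is
down-closed in~$S_k$ and no star of width less than~$k$ has all its members in
it. By~(W2), such a tangle $\tau$ contains the small separations in~$S_k$ and
none of their inverses. For $k'\le k$, the set $\tau\cap S_{k'}$ is a tangle of
order~$k'$. A separation $x$ \emph{distinguishes} two tangles if one contains~$x$
and the other~$x^*$. It does so \emph{efficiently} if no separation of smaller
order distinguishes them.

A tangle $\tau$ of order~$k$ \emph{lives at} a node~$t$, and $t$ is \emph{home
to}~$\tau$, if $\tau$ contains every label of order less than~$k$ that points
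towards~$t$.

\begin{LEM}\label{easy}
In any $U$-tree, a tangle $\tau$ of order~$k$ lives at some node, and every such
node has width at least~$k$.
\end{LEM}

\begin{proof}
Contract the edges of order at least~$k$ and orient the others by~$\tau$. As
$\tau$ is down-closed, it lives at every node that was contracted into a sink. If
$\tau$ lives at~$t$, then either all members of $\sigma_t$ lie in~$\tau$ or one
of them has order at least~$k$. In both cases $w(t)\ge k$.
\end{proof}

Call a node $t$ \emph{tight} if it is home to a tangle of order~$w(t)$. Our aim
is to find a $U$-tree whose nodes are all tight.

\section{Local tangle-tree duality in abstract separation systems}\label{sec:main}

Fix a width function~$w$. We first break the ties in the order function. That
this can be done without losing submodularity was shown by von Bergen and
Diestel~\cite{vBD}. We include a proof, since we need property~(iii) and will use
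the functions~$g_p$ again.

\begin{LEM}\label{ties}
There is an order function $\nm{\cdot}$ on $U$ such that
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $|x|<|y|$ implies $\nm x<\nm y$;
\item $\nm x=\nm y$ only if $y\in\{x,x^*\}$;
\item $\nm{x\vee y}+\nm{x\wedge y}<\nm x+\nm y$ whenever $x$ and $y$ are
incomparable.
\end{enumerate}
\end{LEM}

\begin{proof}
For $p\in U$ let $g_p(x):=[p\not\le x]+[p\not\le x^*]$, where $[\,\cdot\,]$ is 1
for a true statement and 0 otherwise. The map $x\mapsto[p\not\le x]$ is
submodular, and strictly so at an incomparable pair $x,y$ if $p=x\vee y$. Hence
every $g_p$ is an order function. Enumerate $U$ as $p_1,p_2,\dots$ and let
$h:=\sum_i3^ig_{p_i}$. The number $h(x)$ determines all the $g_p(x)$, and thereby
the set $\{p:p\le x\text{ or }p\le x^*\}$. The maximal elements of this set lie
in $\{x,x^*\}$, so $h(x)$ determines $\{x,x^*\}$. Now put
$\nm x:=|x|+\varepsilon h(x)$ for a small enough $\varepsilon>0$.
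\end{proof}

Fix any such function. Write $r\sqsubseteq s$ if $r$ is linked to $s$ with
respect to~$\nm\cdot$. By~(i), this implies that $r$ is linked to~$s$.

We compare finite multisets from a well-ordered set by the multiplicity of the
largest element at which they differ. This is again a well-ordering. A multiset
decreases if we remove at least one member and add any number of new members,
each smaller than some removed one. The \emph{key} of a star $\sigma$, or of a
node with this star, is the pair consisting of $w(\sigma)$ and the multiset
$\{\nm x:x\in\sigma\}$. Keys are ordered lexicographically. A $U$-tree is
\emph{minimal} if the multiset of the keys of its nodes is least possible. As
there is a one-node $U$-tree, minimal $U$-trees exist.

\begin{LEM}\label{shift}
Let $r\sqsubseteq s$. Shifting a branch with label $s$ to~$r$ increases no key.
If $r$ is not small, it decreases the key of every node $p$ with $y_p\not\le r$.
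\end{LEM}

\begin{proof}
The first assertion follows from (W3) and from~\eqref{orders}, applied
to~$\nm\cdot$. For the second we show that $\nm{y\wedge r}<\nm y$ for $y=y_p$. If
$y$ and $r$ are incomparable, this follows from (iii) and
$\nm{y\vee r}\ge\nm r$. Otherwise $r<y$, so $\nm{y\wedge r}=\nm r\le\nm y$.
Equality would give $y=r^*$ by~(ii), making $r$ small.
\end{proof}

The next lemma is the usual duality for a fixed order, and its proof follows the
scheme of~\cite{DOabs,LMT}. Given $D\sub S_k$, a \emph{$(k,D)$-tree} is a
$U$-tree with labels in~$S_k$ in which some leaves with labels in~$D$ are
\emph{marked} and all unmarked nodes have width less than~$k$.

\begin{LEM}\label{relative}
Let $D$ be down-closed in~$S_k$. If no tangle of order~$k$ includes~$D$, then
there is a $(k,D)$-tree.
\end{LEM}

\begin{proof}
Let $D$ be a maximal counterexample. It contains all the small separations
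in~$S_k$: otherwise we could add them, obtain a tree for the larger set, and use
(W2) to unmark its leaves with small labels. It does not contain both $x$
and~$x^*$ for any~$x$, nor all the members of a star of width less than~$k$,
since either would give a $(k,D)$-tree. As $D$ is not a tangle, there is
therefore an $x\in S_k$ with $x,x^*\notin D$.

Choose $r_1\le x$ and $r_2\le x^*$ minimal in $S_k\sm D$. By the maximality
of~$D$ there are $(k,D\cup\{r_i\})$-trees $R_i$ for $i=1,2$. Each $R_i$ has a
marked leaf labelled~$r_i$. It has only one, since $r_i$ is not small. Deleting
this leaf leaves a branch with label~$r_i^*$.

Choose $s$ of minimum order with $r_1\le s\le r_2^*$. Then $s^*$ is linked
to~$r_1^*$, and $s$ is linked to~$r_2^*$. Shift the first branch to~$s^*$ and the
second to~$s$, and join them. By \eqref{orders} and~(W3), no order or width
increases. The labels of the marked leaves can only move down, so they remain
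in~$D$. We have found a $(k,D)$-tree, a contradiction.
\end{proof}

\begin{LEM}\label{local}
Let $t$ be a node of a $U$-tree $T$ that is not tight, and let $k:=w(t)$. Let $C$
be the component containing $t$ that remains when the edges of order less
than~$k$ are deleted, and let $s_1,\dots,s_m$ be the labels of the edges
entering~$C$. Then there is a $U$-tree $R$ with labels in~$S_k$, and with marked
leaves labelled $r_1,\dots,r_n$, such that its unmarked nodes have width less
than~$k$ and each $r_j$ satisfies $r_j\sqsubseteq s_{i(j)}$ for some~$i(j)$.
\end{LEM}

\begin{proof}
Let $D$ consist of the $x\in S_k$ with $x\le s_i$ for some~$i$. A tangle of
order~$k$ including $D$ would live at~$t$, so Lemma~\ref{relative} yields a
$(k,D)$-tree~$R$. Fix its underlying tree, its marked leaves, and indices $i(j)$
with $r_j\le s_{i(j)}$. Subject to this, choose the labels so as to minimize
$\sum_j\nm{r_j}$.

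Suppose that $r_j\not\sqsubseteq s_{i(j)}$. Choose $z$ with
$r_j\le z\le s_{i(j)}$ and $\nm z$ minimum. Then $\nm z<\nm{r_j}$ and
$z^*\sqsubseteq r_j^*$. Shift the branch formed by all the nodes other than the
$j$th marked leaf to~$z^*$. That leaf now has the label~$z$. Every other $r_l$
becomes $r_l\wedge z^*\le s_{i(l)}$, and no width or value of $\nm\cdot$
increases. This contradicts our choice of labels.
\end{proof}

We now come to the exchange. Several marked leaves of $R$ may call for the same
branch of~$T$, and then the nodes of this branch are duplicated. The point is
that either all the copies of a node have smaller keys, or only one copy needs to
be kept.

\begin{LEM}\label{exchange}
Let $C$ be a non-empty subtree of a $U$-tree~$T$. Let $R$ be a $U$-tree with
marked leaves whose labels $r_1,\dots,r_n$ are not small. For each~$j$ let $B_j$
be a branch of~$T$, at an edge with at least one end in~$C$, whose label $b_j$
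satisfies $r_j\sqsubseteq b_j$. Assume that
\begin{enumerate}[\rm(a)]\itemsep0pt
\item every unmarked node of $R$ has a smaller key than some node of~$C$;
\item for each $j$, no node $p\in C\cap B_j$ has $y_p\le r_j$ in~$B_j$.
\end{enumerate}
Then $T$ is not minimal.
\end{LEM}

\begin{proof}
For each $j$, replace the $j$th marked leaf of $R$ with a copy of $B_j$ shifted
to~$r_j$. Write $p_j$ for the copy of $p\in B_j$.

If $p\notin C$, then in every $B_j$ containing~$p$ the label $y_p$ is that of the
edge leaving $p$ towards~$C$. Call a node $p\notin C$ \emph{covered} if
$p\in B_j$ and $y_p\le r_j$ for some~$j$. The nodes of $C$ are not covered, while
all descendants of a covered node, away from~$C$, are covered. By (b) and
Lemma~\ref{shift}, every copy of an uncovered node $q$ has a smaller key
than~$q$.

Now consider a covered node $p$ whose neighbour $q$ towards $C$ is not covered.
Choose one $j$ with $p\in B_j$ and $y_p\le r_j$. In the copy of~$B_j$, the node
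$p$ and its descendants have their original stars. For every $l\ne j$ with
$p\in B_l$, the label $y_p\wedge r_l$ lies below both $r_l$ and $r_j\le r_l^*$,
so it is small. Delete the descendants of~$p_l$, making it a leaf. Since $r_l$ is
not small, $p_l$ is not the root of its branch, so its neighbour is~$q_l$. By
(W1) and~(W2), the key of the leaf $p_l$ is at most that of~$q_l$, and hence
smaller than that of~$q$.

Do this for every such~$p$. The resulting $U$-tree contains one unchanged copy of
every covered node. Each of its other nodes has a smaller key than some uncovered
node of~$T$. Its multiset of keys is therefore smaller than that of~$T$.
\end{proof}

\begin{THM}[Local tangle-tree duality theorem]\label{main}
Let $U$ be a universe with an order function and a width function~$w$, and let
$T$ be a minimal $U$-tree. Then for every node $t$ of $T$ and every~$k$, exactly
one of the following holds:
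\begin{enumerate}[\rm(i)]\itemsep0pt
\item $t$ is home to a tangle of order~$k$;
\item $w(t)<k$.
\end{enumerate}
Moreover, $T$ is linked.
\end{THM}

\begin{proof}
By Lemma~\ref{easy}, (i) and (ii) exclude each other. Since tangles restrict to
smaller orders, one of them holds as soon as $t$ is tight. Suppose it is not.
Take $C$ and $R$ from Lemma~\ref{local}, and unmark the leaves of $R$ with small
labels; these have width less than $w(t)$ by~(W2). Let $B_j$ be the branch at the
edge entering $C$ with label~$s_{i(j)}$. Then (a) holds with the node~$t$, and
(b) is vacuous. So Lemma~\ref{exchange} contradicts the minimality of~$T$.

For the last assertion it suffices to show that $T$ is linked with respect
to~$\nm\cdot$. If not, take a shortest directed path that violates this, with
first label~$x$ and last label~$y$. Choose $s$ with $x\le s\le y$ and $\nm s$
minimum. Then $\nm s<\nm z$ for every label $z$ on the path, and the path has at
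least two edges. Let $C$ consist of its inner nodes. Let $R$ be a single edge
with leaves labelled $r_1=s$ and $r_2=s^*$, each marked unless its label is
small. Let $B_1$ be the branch at the last edge, and $B_2$ the branch at the
reversed first edge. Their labels satisfy $r_1\sqsubseteq y$ and
$r_2\sqsubseteq x^*$.

An unmarked leaf has the key $(|s|,\{\nm s\})$, which is smaller than every key
in~$C$; this is~(a). If (b) failed, then $s$ would lie above a label of the path
other than the first, or below one other than the last. Either case gives a
shorter violating path. So Lemma~\ref{exchange} applies again, a contradiction.
\end{proof}

If there is no tangle of order~$k$, then all nodes of $T$ have width less
than~$k$. Together with Lemma~\ref{easy}, this is the usual duality theorem.

\section{Local duality in graphs and for set separations: branch-width,
rank-width and carving-width}\label{sec:bw}

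A \emph{separation of a finite set}~$V$ is a pair $(A,B)$ with $A\cup B=V$. We
put $(A,B)^*=(B,A)$, and $(A,B)\le(C,D)$ if $A\sub C$ and $B\supseteq D$. Then
$(A,B)\wedge(C,D)=(A\cap C,B\cup D)$, and the small separations are those with
$B=V$. We treat two cases together.

In the \emph{set case}, $U$ is any universe of separations of~$V$, with any order
function. Separations $(A_i,B_i)$ \emph{cover} if $\bigcup_iA_i=V$. In the
\emph{graph case}, $U$ consists of the separations of a graph~$G$, with order
$|A\cap B|$, and the $(A_i,B_i)$ \emph{cover} if $\bigcup_iG[A_i]=G$.

Let $w(\sigma)$ be the largest order of a member of $\sigma$ if $\sigma$ consists
of one, two or three separations that cover. In the set case, do the same if
$\sigma=\{(A,B)\}$ and $B$ has exactly one element. Let all other stars have
infinite width.

\begin{LEM}\label{bwlemma}
This $w$ is a width function. Its tangles of order~$k$ are the classical ones:
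the orientations of $S_k$ in which no three members, not necessarily distinct,
cover, and which in the set case have no member $(A,B)$ with $|B|=1$.
\end{LEM}

\begin{proof}
(W1) and (W2) are clear. A shift to $r=(X,Y)$ replaces one $(A_0,B_0)$ with
$(A_0\cup Y,B_0\cap X)$, and the other $(A_i,B_i)$ with $(A_i\cap X,B_i\cup Y)$.
Every element, vertex or edge lies within $X$ or within~$Y$, so covers are
preserved. If $|B_0|=1$, then either $|B_0\cap X|=1$ or $A_0\cup Y=V$. With
\eqref{orders} this gives~(W3).

A classical tangle is down-closed, since $x\le y$ implies that $x^*$ and $y$
cover. So it is a tangle for~$w$. Conversely, suppose a tangle $\tau$ for $w$
contains a covering triple, and take one that is minimal in the product order. It
is not a star, so it has members $x,y$ with $x\not\le y^*$. By submodularity we
may assume that $|x\wedge y^*|\le|x|$. Replacing $x$ with $x\wedge y^*$ then
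gives a smaller covering triple in~$\tau$, a contradiction.
\end{proof}

If some $U$-tree has only nodes of finite width, then so has every minimal one.
This is so in the graph case, where we can take a single edge labelled $(V,V)$.
It is also so for the universe of all bipartitions of a set with at least two
elements.

In this last case the order function is a \emph{connectivity function}, and
minimal $U$-trees are \emph{branch-decompositions}: their inner nodes have
degree~3, and their leaves correspond bijectively to the elements of~$V$. Indeed,
suppressing a node of degree~2, or deleting a leaf labelled $(\emptyset,V)$,
would decrease the multiset of keys.

Given a $U$-tree~$T$, let $T_k$ be the forest formed by its edges of order at
least~$k$ and their ends.

\begin{THM}[Local tangle-tree duality for graphs and set separations]\label{bw}
Let $T$ be a minimal $U$-tree, and assume that its nodes have finite width. Then,
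for every~$k$, each tangle of order~$k$ lives in exactly one component of~$T_k$,
and each component of $T_k$ is home to a tangle of order~$k$.
\end{THM}

\begin{proof}
The nodes of $T_k$ are those of width at least~$k$. A tangle of order $k$ cannot
live on both sides of an edge of smaller order. Now apply Lemma~\ref{easy} and
Theorem~\ref{main}.
\end{proof}

The duality in \cite[Theorems 4.1 and 5.2]{DO} says only that a tangle of
order~$k$ exists unless some tree has $T_k=\emptyset$. With the order functions
of \cite[Section~5]{DO}, Theorem~\ref{bw} applies to rank-width, to carving-width
and edge-tangles, to the branch-width of matroids, and to clusters in data sets.

\section{Distinguishing tangles in an optimal
branch-decomposition}\label{sec:dist}

Let $f$ be a connectivity function on a set~$V$ of at least two elements. We
identify $(X,V\sm X)$ with~$X$, and write $\bar X:=V\sm X$. A
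branch-decomposition \emph{displays} its labels, and \emph{distinguishes} two
tangles if one of its labels does.

We now ask whether the components in Theorem~\ref{bw} can be made to hold one
tangle each. In general they cannot, even if we give up everything but optimal
width.

\begin{EX}\label{example}
Let $V=A\cup B$, where $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$. Let $M$ be
the matroid of rank~3 on $V$ whose only non-spanning circuits are $A$ and~$B$,
and let $\lambda(X)=r_M(X)+r_M(\bar X)-3$. Let $c(X)$ count the $i$ for which $X$
contains exactly one of $a_i,b_i$. For an integer $N\ge4$, the connectivity
function $f=N\lambda+c$ has the following values:
\[
\begin{array}{c|c|c|c|c}
\text{singletons}&A,\ B&\{a_i,b_i\}&\text{other pairs}&\text{other triples}\\\hline
N+1&N+3&2N&2N+2&\ge3N+1
\end{array}
\]
The empty set and the singletons, together with either $A$ or~$B$, form a tangle
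of order~$2N$, since three of these sets cover at most five elements. The
branch-decomposition displaying the three pairs $\{a_i,b_i\}$ has width~$2N$.
Hence there is no tangle of larger order.

Our two tangles differ only on $\{A,B\}$. A branch-decomposition that displays
$A$ also displays a pair inside~$A$, of order $2N+2$. So no branch-decomposition
of optimal width distinguishes these tangles. The ratio $(N+3)/2N$ between the
order of $A$ and their own order tends to~$1/2$.
\end{EX}

Below the ratio $1/2$ there is no such obstruction. The argument for this is
related to the use of titanic sets in~\cite{GMX}.

\begin{THM}[Local tangle-tree duality, extended]\label{half}
Every connectivity function has a linked branch-decomposition $T$ such that, for
every~$k$,
\begin{enumerate}[\rm(i)]\itemsep0pt
\item every component of $T_k$ is home to a tangle of order~$k$;
\item if two tangles of order $k$ are distinguished by a separation of order less
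than~$k/2$, then $T$ distinguishes them efficiently.
\end{enumerate}
This becomes false if $1/2$ is replaced by any larger constant.
\end{THM}

\begin{proof}
Since (i) implies that $T$ has optimal width, the last statement follows from
Example~\ref{example}. Let $T$ be a minimal $U$-tree. By Theorems \ref{main}
and~\ref{bw}, it remains to prove~(ii).

Let $\{A,B\}$ be the bipartition that distinguishes the two tangles with $\nm A$
minimum. It does so efficiently, and $\ell:=f(A)<k/2$. Name the tangles so that
$A\in\tau_B$ and $B\in\tau_A$. We show that $T$ displays~$A$.

Call $X\sub V$ \emph{$B$-light} if there is a set $Z$ with $X\cap B\sub Z\sub B$
and $\nm Z<\nm B$, and \emph{$B$-heavy} otherwise. Any such $Z$ has
$f(Z)\le\ell$. It lies in~$\tau_A$, and hence also in~$\tau_B$, by the choice of
$\{A,B\}$. Since $\nm\emptyset<\nm B$, every $B$-heavy set meets~$B$.

No three $B$-light sets cover~$V$. For if $Z_1,Z_2,Z_3$ are their witnesses, then
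$f(Z_1\cup Z_2)\le2\ell<k$, and so $Z_1\cup Z_2\in\tau_B$. But this set covers
$V$ together with $A$ and~$Z_3$. Nor is any set $V\sm\{v\}$ $B$-light. Its
witness would be $Z=B\sm\{v\}$ with $v\in B$, so $f(\{v\})\le f(B)+f(Z)<k$. Then
$A$, $Z$ and $\{v\}$ would be members of $\tau_B$ covering~$V$.

It follows that $T$ has an edge $e_B$ both of whose sides are $B$-heavy.
Otherwise we could direct every edge away from a $B$-light side, and a sink would
contradict the previous paragraph. Subdivide $e_B$ by a new node $z$ and take $z$
as the root. Let $Y$ be the set of elements below some edge. Then $\bar Y$
includes a side of~$e_B$, so $\nm{Y\cup A}=\nm{B\sm Y}\ge\nm A$. By submodularity
and Lemma~\ref{ties}\,(ii),
\begin{equation}\label{strict}
\nm{Y\cap A}<\nm Y\qquad\text{unless }Y\sub A.
\end{equation}
Replace every $Y$ with $Y\cap A$, to obtain a branch with label~$A$. Write $u_A$
for the copy of a node $u$ in it. Interchanging $A$ and~$B$, we obtain likewise a
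branch with label~$B$. Join these branches, delete the subtrees with empty label,
and suppress nodes of degree~2. The result is a branch-decomposition $T'$
displaying~$A$. Its leaves have the same stars as those of~$T$. Its inner nodes
are the nodes of the two branches whose stars have three non-empty members.

Call an inner node $u$ of $T$ \emph{settled} if two members of $\sigma_u$ lie
together in $A$ or together in~$B$. Suppose they lie in~$A$. As both sides of
$e_B$ meet~$B$, these two members lie below $u$ when $T$ is rooted at~$e_B$. So
$u_A$ has the same star as~$u$. The star of $u_B$ has an empty member, so $u_B$
disappears. If $u$ is not settled, then both $u_A$ and $u_B$ have smaller keys
than~$u$, by~\eqref{strict}.

It remains to consider the two roots, and by symmetry it suffices to
consider~$z$. Its star is $\{X\cap A,\bar X\cap A,B\}$, where $X$ and $\bar X$
are the sides of~$e_B$. Suppose that $z$ survives in~$T'$. Then $X$ and $\bar X$
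each meet both $A$ and~$B$, so the ends of $e_B$ are unsettled inner nodes.
By~\eqref{strict}, both $\nm{X\cap A}$ and $\nm{\bar X\cap A}$ are less
than~$\nm X$. One of $X$ and $\bar X$ is $A$-heavy, so $\nm B=\nm A<\nm X$ too.
Hence $z$ has a smaller key than the ends of~$e_B$.

Thus, if $T$ had an unsettled inner node, $T'$ would contradict its minimality.
So all inner nodes are settled, and $T'$ has the same stars as~$T$. Hence $T$
displays~$A$.
\end{proof}

\section{Local duality for tree-width, path-width and small
adhesion}\label{sec:tw}

Following Erde~\cite{ErdeLean}, we treat graphs and matroids together. Let
$\rho\colon2^V\to\mathbb R$ be non-negative, non-decreasing and submodular. On
any universe of separations of~$V$, an order function is given by
$|(A,B)|:=\rho(A)+\rho(B)-\rho(V)$. For a star
$\sigma=\{(A_0,B_0),\dots,(A_n,B_n)\}$ put
\[
\langle\sigma\rangle:=\rho(V)-\sum_{i=0}^n\big(\rho(V)-\rho(B_i)\big),
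\]
and let $\langle\emptyset\rangle:=\rho(V)$. The following computation is that of
\cite[Section~8]{DO} and~\cite{ErdeLean}.

\begin{LEM}\label{twlemma}
The map $\sigma\mapsto\langle\sigma\rangle$ is a width function.
\end{LEM}

\begin{proof}
Repeated members of a star are small and contribute nothing, so there are only
finitely many values. (W2) is clear. Put $P:=A_1\cup\dots\cup A_n$, and
$Q_i:=B_1\cap\dots\cap B_i$ with $Q_0:=V$, and $Q:=Q_n$. Since
$Q_{i-1}\cup B_i=V$, every $Y\sub V$ satisfies
$\rho(Y)-\rho(Y\cap B_i)\le\rho(Y\cap Q_{i-1})-\rho(Y\cap Q_i)$. Summing gives
\begin{equation}\label{sum}
\sum_{i=1}^n\big(\rho(Y)-\rho(Y\cap B_i)\big)\le\rho(Y)-\rho(Y\cap Q).
\end{equation}
With $Y=V$ and $A_0\sub Q$ we obtain
$\langle\sigma\rangle\ge\rho(B_0)+\rho(Q)-\rho(V)\ge|(A_0,B_0)|$, which is~(W1).

For (W3), let $r=(X,Y)$ be linked to $s\ge(B_0,A_0)$. By submodularity,
\eqref{sum} and $P\sub B_0$, shifting changes $\langle\sigma\rangle$ by
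\begin{align*}
&\rho(B_0\cap X)-\rho(B_0)+\sum_{i=1}^n\big(\rho(B_i\cup Y)-\rho(B_i)\big)\\
&\qquad\le\rho(X)-\rho(X\cup P)+\rho(Y)-\rho(Y\cap Q)
\;=\;|r|-|r\vee(P,Q)|.
\end{align*}
This is at most~0, because $r\le r\vee(P,Q)\le s$.
\end{proof}

Two modifications are again width functions. For \emph{path-width}, give infinite
width to the stars with more than two members. For \emph{adhesion less
than~$\kappa$}, give infinite width to the stars with a member of order at
least~$\kappa$, except those prescribed by~(W2). In both cases (W3) persists,
since shifting preserves the number of members, does not increase their orders,
and keeps small leaf labels small.

For the separations of a graph take $\rho(X)=|X|$. Then $U$-trees correspond to
tree-decompositions, with parts $V_t=\bigcap_{(A,B)\in\sigma_t}B$ of size
$\langle\sigma_t\rangle$ \cite[Lemma~6.3]{DO}. For the bipartitions of a matroid
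take its rank function. Then $U$-trees correspond to matroid tree-decompositions,
and $\langle\sigma_t\rangle$ is the width of the node~$t$ \cite[Lemma~8.4]{DO}.

In the notation of~\cite{DO}, let $\mathcal F_k$ be the set of stars with
$\langle\sigma\rangle<k$. Let $\mathcal F_k^{(2)}$ consist of those with at most
two members, and $\mathcal F^k_\kappa$ of those inside~$S_\kappa$. Our tangles of
order~$k$ are consistent orientations avoiding these sets. We obtain local forms
of \cite[Theorems 6.2, 7.1, 8.5 and~9.3]{DO}.

\begin{THM}[Local duality for graphs and matroids]\label{tw}\leavevmode
\begin{enumerate}[\rm(i)]\itemsep0pt
\item Every graph has a tree-decomposition in which, for every~$k$, each part of
size $k$ is home to an $\mathcal F_k$-tangle of~$S_k$.
\item Every graph has a path-decomposition in which, for every~$k$, each part of
size $k$ is home to an $\mathcal F_k^{(2)}$-tangle of~$S_k$.
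\item For every $\kappa>0$, every graph has a tree-decomposition of adhesion less
than~$\kappa$ in which each part of size~$k$ is home to an
$\mathcal F^k_\kappa$-tangle of~$S_\kappa$ if $k\ge\kappa$, and to an
$\mathcal F_k$-tangle of~$S_k$ otherwise.
\item Every matroid has a tree-decomposition in which, for every~$k$, each node
of width $k$ is home to an $\mathcal F_k$-tangle of~$S_k$.
\end{enumerate}
\end{THM}

\begin{proof}
Apply Theorem~\ref{main}. The one-node tree has finite width, and hence so have
the nodes of a minimal tree. In~(iii), an edge of order at least $\kappa$ would
thus join two leaves and be labelled $(V,V)$. That tree is not minimal, as the
one-node tree has a smaller key.
\end{proof}

For tree-width we can say more, and without mentioning tangles. A \emph{bramble}
in a graph is a set of connected vertex sets every two of which \emph{touch},
that is, meet or are joined by an edge. A \emph{cover} of it is a vertex set
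meeting all its members.

A tree-decomposition is \emph{atomic} if the multiset of the sizes of its parts
is least possible. Atomic decompositions have optimal width. They are also
\emph{lean}~\cite{Thomas,BD}: for any sets $Z\sub V_t$ and $Z'\sub V_{t'}$ of the
same size~$m$, there are $m$ disjoint $Z$--$Z'$ paths unless some edge of $tTt'$
has adhesion less than~$m$.

\begin{THM}[Local bramble-treewidth duality theorem]\label{bramble}
Every part of an atomic tree-decomposition of a graph is a minimum cover of a
bramble. In particular, every graph has a lean tree-decomposition with this
property.
\end{THM}

\begin{proof}
View the decomposition as a $U$-tree~$T$. Let $t$ be a node and $k:=|V_t|$. No
part is contained in an adjacent one, since otherwise we could contract an edge.
So $\sigma_t\sub S_k$.

Suppose that $t$ is not tight. Apply Lemma~\ref{local}, in which now $C=\{t\}$.
Replace each marked leaf of~$R$, with label $r_j=(X_j,Y_j)$ say, with the branch
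labelled $s_{i(j)}$ shifted to~$r_j$. Consider a node $p$ in the branch
labelled~$s_i$. Write $\sigma_p=\{(A_0,B_0),\dots,(A_n,B_n)\}$ with
$y_p=(B_0,A_0)$, and let $Q:=B_1\cap\dots\cap B_n$. Then $z:=(B_0,Q)\le s_i$ is a
separation with separator~$V_p$. The part of the copy $p_j$ is
\[
B_0\cap X_j\cap(Q\cup Y_j),
\]
the separator of $z\wedge r_j$. By \eqref{orders}, it has size at most~$|V_p|$.

Suppose equality holds for some~$j$. Then $z':=z\vee r_j\le s_i$ has order at
most $|r_j|<k$. Let $p_l$ be another copy of~$p$. As $X_l\sub Y_j$, its part is
contained in the separator of $z'\wedge r_l$. By~\eqref{orders}, this has size at
most $|z'|<k$.

So either all copies of $p$ have smaller parts than~$p$, or one has a part of the
same size and all the others have parts of size less than~$k$. The node $t$ has
disappeared, and the unmarked nodes of $R$ have parts of size less than~$k$. This
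contradicts the atomicity of~$T$. Hence some tangle $\tau$ of order $k$
includes~$\sigma_t$.

We turn $\tau$ into a bramble as in \cite[Lemma~6.4]{DO}. For a connected vertex
set $H$ put $x_H:=(H\cup N(H),V\sm H)$. If $|X|<k$, then the $x_H$ for the
components $H$ of $G-X$ form a star of width~$|X|$. So one component $H_X$ has
$x_{H_X}^*\in\tau$. If two such sets $H,H'$ did not touch, then
$x_H\le x_{H'}^*\in\tau$ would give $x_H\in\tau$, which is false. So the $H_X$
form a bramble, and no set of fewer than $k$ vertices covers it. If one of its
members $H$ avoided~$V_t$, it would lie in $A\sm B$ for some $(A,B)\in\sigma_t$.
Then $x_H\le(A,B)\in\tau$, the same contradiction. So $V_t$ is a minimum cover.
\end{proof}

\section{Further applications}\label{sec:further}

Example~\ref{example} shows that a tree with only tight nodes cannot always
distinguish the tangles of a given order~$K$. It becomes possible if we leave
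undecomposed the nodes at which these tangles live. The following theorem is due
to Erde~\cite{ErdeRefine}, except for its assertion that the new nodes are tight.
It applies in particular to canonical trees of tangles whose labels are
efficient.

\begin{THM}[Local refinement theorem]\label{refine}
Let $w$ be a width function on a universe~$U$, and let $T$ be a $U$-tree each of
whose labels efficiently distinguishes two tangles of order~$K$. Then there is a
$U$-tree, whose labels include those of~$T$, in which every node either has the
star of a node of $T$ that is home to a tangle of order~$K$, or is tight and has
width less than~$K$.
\end{THM}

\begin{proof}
Let $t$ be a node of $T$ that is home to no tangle of order~$K$, and let
$\sigma:=\sigma_t$. Put $w'(\{x^*\}):=|x|$ whenever $x$ lies below a member
of~$\sigma$, and $w':=w$ otherwise. By \eqref{orders}, $w'\le w$ is a width
function. Its tangles of order $k$ are the tangles for $w$ that contain every
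$x\in S_k$ below a member of~$\sigma$. In particular, it has none of order~$K$.

Choose $\nm\cdot$ by applying Lemma~\ref{ties} to the order function
$|\cdot|+\varepsilon\sum_{p\in\sigma}g_p$, for a small $\varepsilon>0$. Let $R$
be a minimal $U$-tree for~$w'$. By Theorem~\ref{main}, its nodes are tight
for~$w'$, and so have $w'$-width less than~$K$.

We claim that every $s\in\sigma$ labels a leaf of~$R$. Let $s$ efficiently
distinguish the tangles $\tau\ni s^*$ and $\tau'\ni s$. By Lemma~\ref{easy},
$\tau$ lives at a node of $R$ where $w\ge K>w'$. This is a leaf whose label $x$
lies below a member of $\sigma$ and satisfies $x^*\in\tau$. The members of
$\sigma$ other than $s$ lie below $s^*\in\tau$, so $x\le s$.

Let $x\le z<s$. If $|z|\le|s|$, then $z$ distinguishes $\tau$ from~$\tau'$, so
$|z|=|s|$ and $z$ is not small. No member of $\sigma$ is small either. Hence
$g_p(s)=1\le g_p(z)$ for all $p\in\sigma$, and $g_s(z)=2$. In every case,
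therefore, $\nm s<\nm z$. So $s^*\sqsubseteq x^*$. If $x\ne s$, then shifting the
rest of $R$ to $s^*$ decreases the key of our leaf and, by Lemma~\ref{shift},
increases no other key. This contradicts the minimality of~$R$ and proves the
claim.

Any further leaf of $R$ with a label $x\le s\in\sigma$ also satisfies $x\le s^*$,
so $x$ is small. Hence $w=w'$ on all nodes of $R$ other than the leaves labelled
by~$\sigma$. Replace each of these leaves with the branch of $T$ that has the
same label, and repeat the construction for every such~$t$. Consider a remaining
node $u$ of~$R$. In the final tree, every label outside $R$ that points towards
$u$ lies below a member of~$\sigma$. So the tangle for $w'$ that made $u$ tight
in $R$ still lives at~$u$.
\end{proof}

Our proofs use the submodular order function in an essential way, through
Lemma~\ref{shift}. The abstract duality theorem of~\cite{DOabs} needs no order
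function, and it also covers the weakly submodular partition functions of
\cite[Section~10]{DO}. We have not proved a local version in that generality, and
we do not know whether one holds.

\end{document}
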